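\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\calF{\mathcal{F}}
\newcommand\calL{\mathcal{L}}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\horiz}{horiz}
\DeclareMathOperator{\val}{val}

\title[A stack and a queue]{A stack and a queue for the $\nu$-Tamari lattice and principal order ideals in Young's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

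\begin{document}
\parskip=5pt

\begin{abstract}
Von Bell, Gonz\'alez D'Le\'on, Mayorga Cetina and Yip showed that the length and planar framings of the $\nu$-caracol graph give regular unimodular triangulations of its flow polytope, dual to the $\nu$-Tamari lattice and to a principal order ideal in Young's lattice. We give a short proof from the definitions. Running a stack, or a queue, along $\nu$-Dyck paths partitions the faces of the triangulation into Boolean intervals. The dual graph, the volume and the $h^*$-polynomial are all read from this partition.

\vspace{.5cm}
\noindent{\bf Keywords}: flow polytope, framed triangulation, $\nu$-Dyck path, $\nu$-Tamari lattice, Young's lattice
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Flow polytopes link network optimization with enumerative combinatorics, and many familiar posets can be found in their triangulations. Let $G$ be a directed acyclic multigraph with one source and one sink, and call its other vertices \emph{inner}. A \emph{flow} assigns a nonnegative real number to each edge so that inflow equals outflow at every inner vertex. Its \emph{size} is the total amount leaving the source, and the flows of size one form the \emph{flow polytope} $\calF_G$. A \emph{route} is a directed path from the source to the sink. We identify a route with its indicator vector, which is a point of $\calF_G$.

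A triangulation of a polytope is \emph{regular} if its vertices can be given heights so that its simplices are the projections of the lower faces of the lifted polytope. A lattice triangulation is \emph{unimodular} if every integer point in the affine hull of a simplex is an integer affine combination of the vertices of that simplex. In that case the number of maximal simplices is the \emph{normalized volume} of the polytope. The \emph{dual graph} has the maximal simplices as vertices, two being adjacent when they share all but one of their vertices.

Danilov, Karzanov and Koshevoy~\cite{DKK12} attached a triangulation of $\calF_G$ to each \emph{framing} of $G$. Von Bell, Gonz\'alez D'Le\'on, Mayorga Cetina and Yip~\cite{BGMY} considered two framings of a graph $\car(\nu)$ built from a lattice path $\nu$. Extending work of Pitman and Stanley~\cite{PS02}, they proved the four theorems below, of which the second and third form their unifying framework. All terms are defined in the sections that follow.

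\begin{restatable}{theorem}{volumethm}\label{thm.volume}
The polytope $\calF_{\car(\nu)}$ has normalized volume $\Cat(\nu)$.
\end{restatable}

\begin{restatable}{theorem}{lengththm}\label{thm.length}
The length framing defines a regular unimodular triangulation of $\calF_{\car(\nu)}$. Its dual graph is the Hasse diagram of the $\nu$-Tamari lattice $\Tam(\nu)$.
\end{restatable}

\begin{restatable}{theorem}{planarthm}\label{thm.planar}
The planar framing defines a regular unimodular triangulation of $\calF_{\car(\nu)}$. Its dual graph is the Hasse diagram of the principal order ideal $I(\nu)$ of Young's lattice.
\end{restatable}

\begin{restatable}{theorem}{hstarthm}\label{thm.hstar}
The polytope $\calF_{\car(\nu)}$ has the $\nu$-Narayana polynomial as its $h^*$-polynomial.
\end{restatable}

We prove all four, assuming only elementary facts about convex polytopes. The key step is Lemma~\ref{lem.partition}. We label the lattice points of a $\nu$-Dyck path $\mu$ by routes, and write $T(\mu)$ for the set of all labels and $V(\mu)$ for the set of labels of valleys. The lemma says that each face $K$ of the triangulation satisfies
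\[
V(\mu)\subseteq K\subseteq T(\mu)\qquad\text{for exactly one }\mu.
\]
So the common facet of two adjacent simplices must omit a valley label from one of them. To find the dual graph, it remains only to name one neighbor for each valley. The two framings are handled together up to that last step; Table~\ref{tab.summary} lists the differences.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Framing} & \textbf{Height} & \textbf{Labeling rule} & \textbf{Move at a valley} & \textbf{Poset}\\ \hline
Length & $xy$ & stack & rotation & $\Tam(\nu)$\\ \hline
Planar & $-xy$ & queue & $EN\to NE$ & $I(\nu)$\\ \hline
\end{tabular}
\medskip
\caption{The two cases of the argument.}\label{tab.summary}
\end{table}

The proofs in~\cite{BGMY} rely on the general triangulation theorem of~\cite{DKK12}, and on the theorem of Ceballos, Padrol and Sarmiento~\cite{CPS19} that identifies flips of $(I,\overline J)$-trees with covers in $\Tam(\nu)$. The volume is computed there with a Lidskii formula, and the $h^*$-polynomial with a shelling. A second treatment of the flips, in~\cite{CPS20}, first shows that tree rotations preserve compatibility and maximality, connect all $\nu$-trees, and account for all flips, and then matches them with rotations of paths. None of these results is needed here. Later work has placed the theorems in larger families: alt $\nu$-Tamari lattices~\cite{CC,Ceb}, framing and cross-Tamari lattices~\cite{BC}, and permutation flows~\cite{GHY}.

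Several of our tools are borrowed. For the length framing, $\mu\mapsto T(\mu)$ is the right-flushing map of~\cite{CPS20}. Ceballos and Chenevi\`ere~\cite{CC} extended flushing to a family containing both of our cases, and a related construction for arbitrary framed graphs appears in~\cite{MMS19}. The unique decomposition of a flow into coherent routes is due to~\cite{DKK12}. We obtain it by the classical exchange argument for transportation problems~\cite{Hof63,AHS93}, and heights satisfying such exchange inequalities are used in~\cite{CPS19}. Computing an $h$-vector from a partition into intervals is standard, and partitions of this kind follow from the shellings in~\cite{BGMY,CPS19}. The simplification here comes from proving the partition first, by a direct induction on rows, and deducing the maximal simplices and their adjacencies from it.

Section~\ref{sec.caracol} sets up coordinates on $\calF_{\car(\nu)}$. Section~\ref{sec.framed} constructs both triangulations and the partition, and proves Theorem~\ref{thm.volume}. Theorems~\ref{thm.length}, \ref{thm.planar} and~\ref{thm.hstar} are deduced in Sections~\ref{sec.length}, \ref{sec.planar} and~\ref{sec.hstar}.

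\section{The \texorpdfstring{$\nu$}{nu}-caracol flow polytopes}\label{sec.caracol}

\subsection{\texorpdfstring{$\nu$}{nu}-Dyck paths}
Fix a lattice path $\nu=E^{\nu_0}NE^{\nu_1}\cdots NE^{\nu_a}$ from $(0,0)$ to $(b,a)$, with steps $E=(1,0)$ and $N=(0,1)$. Put $r_y=\nu_0+\cdots+\nu_y$ and
\[
\calL_\nu=\{(x,y)\in\bbZ^2 \mid 0\le y\le a,\ 0\le x\le r_y\}.
\]
The point $(x,y)$ lies in \emph{column} $x$ and \emph{row} $y$, and we set $\horiz(x,y)=r_y-x$. A \emph{$\nu$-Dyck path} is a path of $E$ and $N$ steps from $(0,0)$ to $(b,a)$ whose lattice points lie in $\calL_\nu$. The number of these paths is $\Cat(\nu)$. A \emph{valley} of a path is a point that it enters by $E$ and leaves by $N$.

\subsection{The graph and its routes}

\begin{definition}[{\cite{BGMY}}]
The graph $\car(\nu)$ consists of a directed path
\[
s\to v_0\to v_1\to\cdots\to v_a\to t,
\]
together with $\nu_y$ further edges $s\to v_y$ for $0\le y\le a$, and one edge $v_y\to t$ for $0\le y<a$.
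\end{definition}

In~\cite{BGMY} the path $\nu$ is normalized so that $\nu_0=0$; we have no need to assume this. Draw the directed path on a horizontal line with unit spacing. Draw the further edges from $s$ nested above the line, and the further edges into $t$ nested below it.

Number the edges leaving $s$ by $0,\dots,b$ from bottom to top. Edge $x$ ends at one of $v_0,\dots,v_y$ exactly when $x\le r_y$. A route leaves $s$ by some edge $x$, follows the line to some $v_y$, and then takes the edge to $t$. The routes are therefore indexed by the points $u=(x,y)$ of $\calL_\nu$, and we denote them by $R_u$.

A \emph{weighting} of a flow $f$ is a function $w\colon\calL_\nu\to\bbR_{\ge0}$ with $f=\sum_u w(u)R_u$. Its total weight is the size of $f$.

\begin{lemma}\label{lem.weighting}
Every flow has a weighting, and every integral flow has an integral weighting. Two functions $\calL_\nu\to\bbR_{\ge0}$ are weightings of the same flow if and only if they have the same row sums and column sums.
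\end{lemma}

\begin{proof}
By conservation, the support of a nonzero flow contains a route. Subtract the largest possible multiple of that route and repeat. Each step shrinks the support and preserves integrality, which proves the first claim. The sum of a weighting over column $x$ is the flow on edge $x$, and its sum over row $y$ is the flow on $v_y\to t$. Conservation determines the flow on the other edges from these values.
\end{proof}

\section{Framed triangulations of \texorpdfstring{$\calF_{\car(\nu)}$}{the nu-caracol flow polytope}}\label{sec.framed}

\subsection{Coherent routes}
A \emph{framing} linearly orders the incoming edges, and the outgoing edges, at each inner vertex. Suppose that two routes pass through an inner vertex $v$. If their segments before $v$ differ, order these segments by the edges on which they last merge. If their segments after $v$ differ, order those by the edges on which they first separate. The routes are \emph{incoherent} if, for some $v$, both comparisons are defined and they disagree. A \emph{clique} is a set of routes, possibly empty, with no incoherent pair. We regard cliques as subsets of $\calL_\nu$.

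The \emph{length framing} puts longer edges first and orders parallel edges from top to bottom. The \emph{planar framing} orders all edges from top to bottom. Thus at $v_y$ both framings list the edges from $s$ by decreasing number, followed by the edge from $v_{y-1}$ if $y>0$. For $y<a$, the edge $v_y\to t$ is the first outgoing edge in the length framing and the last in the planar framing.

For the rest of this section fix one of the two framings. Set $\varepsilon=1$ for the length framing and $\varepsilon=-1$ for the planar framing, and order the columns by
\[
x'\prec x\iff \varepsilon x'>\varepsilon x .
\]

\begin{lemma}\label{lem.coherence}
The incoherent pairs are the pairs of points $(x,y),(x',y')\in\calL_\nu$ with
\begin{equation}\label{eq.incoherent}
y<y',\qquad x'\prec x,\qquad x'\le r_y .
\end{equation}
\end{lemma}

\begin{proof}
Two routes in the same row agree after any common inner vertex, so we may assume $y<y'$. The routes then share an inner vertex exactly when $x'\le r_y$. Before a shared vertex they agree if $x=x'$, and otherwise the route in the larger column comes first. After a shared vertex they separate at $v_y$, where $R_{(x,y)}$ comes first if $\varepsilon=1$ and last if $\varepsilon=-1$. The two comparisons disagree exactly when $\varepsilon x'>\varepsilon x$.
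\end{proof}

\subsection{A height function}
Give the route $R_{(x,y)}$ the height $h(x,y)=\varepsilon xy$, and define the \emph{cost} of a weighting $w$ to be $\sum_u w(u)h(u)$.

\begin{lemma}\label{lem.cost}
Every flow has exactly one weighting whose support is a clique. It is the unique weighting of least cost, and it is integral if the flow is integral.
\end{lemma}

\begin{proof}
Suppose that the support of a weighting contains a pair as in~\eqref{eq.incoherent}, and let $\delta$ be the smaller of the two weights. The points $(x',y)$ and $(x,y')$ lie in $\calL_\nu$. Add $\delta$ at each of them, and subtract $\delta$ at $(x,y)$ and $(x',y')$. This preserves the row and column sums, and lowers the cost by
\[
\delta\,\varepsilon(x'-x)(y'-y)>0 .
\]
Hence every weighting of least cost is supported on a clique, and one exists by compactness. The exchange preserves integrality, so a cheapest integral weighting of an integral flow is also supported on a clique.

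It remains to prove uniqueness. Let $w\ne w'$ be weightings of the same flow. Take the lowest row $y$ in which they differ, and the $\prec$-first column $x$ in which they differ in that row. Say $w(x,y)>w'(x,y)$. Equality of row sums gives $w'(x'',y)>0$ for some $x''\succ x$, and equality of column sums gives $w'(x,y'')>0$ for some $y''>y$. Since $x\le r_y$, these two points are incoherent. So $w$ and $w'$ are not both supported on cliques.
\end{proof}

\begin{proposition}\label{prop.triangulation}
The cliques are the vertex sets of the simplices of a regular unimodular triangulation of $\calF_{\car(\nu)}$.
\end{proposition}

\begin{proof}
Let $P$ be the convex hull of the points $(R_u,h(u))$. It projects onto $\calF_{\car(\nu)}$ by Lemma~\ref{lem.weighting}. A nonempty set $K\subseteq\calL_\nu$ lifts into a lower face of $P$ if and only if the barycenter of its lift lies on the lower boundary of $P$. This says that the uniform weighting on $K$ has least cost for its flow. By Lemma~\ref{lem.cost}, that happens if and only if $K$ is a clique.

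Now let $K$ be a clique and let $g=\sum_{u\in K}\alpha_uR_u$ with $\alpha_u\in\bbR$. For a large integer $M$, the numbers $\alpha_u+M$ form a weighting with support $K$ of the flow $g+M\sum_{u\in K}R_u$. By Lemma~\ref{lem.cost}, the $\alpha_u$ are all zero if $g=0$, and are all integers if $g$ is integral. Thus $K$ spans a unimodular simplex.
\end{proof}

This is the \emph{framed triangulation} defined by the framing. Since the two height functions differ by a sign, the two triangulations are the views from below and from above of a single lifted polytope.

\subsection{A partition of the cliques}

\begin{definition}\label{def.labels}
Walk along a $\nu$-Dyck path $\mu$ while keeping a list of columns, sorted by $\prec$. Start with the columns $0,\dots,r_0$.
\begin{itemize}
\item At the $N$ step into row $y$, insert the columns $x$ with $r_{y-1}<x\le r_y$.
\item At each $E$ step, delete the first column of the list.
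\end{itemize}
At a lattice point $p$ of $\mu$ the list has $\horiz(p)+1\ge1$ entries. The \emph{label} of $p$ is the point $\ell_\mu(p)=(c,y)\in\calL_\nu$, where $c$ is the first entry and $y$ is the row of $p$. Let $T(\mu)$ be the set of all labels, and $V(\mu)$ the set of labels of valleys.
\end{definition}

New columns are larger than old ones. They therefore enter at the front for the length framing, where the list is a stack, and at the back for the planar framing, where it is a queue.

\begin{example}\label{ex.lists}
For $\nu=NENE^2NE^2$ and $\mu=N^2E^2NE^3$ the lists are as follows, with first entries in bold.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccccccccc}
point & $(0,0)$ & $(0,1)$ & $(0,2)$ & $(1,2)$ & $(2,2)$ & $(2,3)$ & $(3,3)$ & $(4,3)$ & $(5,3)$\\ \hline
stack & \textbf{0} & \textbf{1}0 & \textbf{3}210 & \textbf{2}10 & \textbf{1}0 & \textbf{5}410 & \textbf{4}10 & \textbf{1}0 & \textbf{0}\\
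queue & \textbf{0} & \textbf{0}1 & \textbf{0}123 & \textbf{1}23 & \textbf{2}3 & \textbf{2}345 & \textbf{3}45 & \textbf{4}5 & \textbf{5}
\end{tabular}
\end{center}
The only valley is $(2,2)$. Its label is $(1,2)$ for the length framing and $(2,2)$ for the planar framing.
\end{example}

\begin{lemma}\label{lem.partition}
Each $T(\mu)$ is a clique with $a+b+1$ elements. For every clique $K$ there is exactly one $\nu$-Dyck path $\mu$ such that
\begin{equation}\label{eq.interval}
V(\mu)\subseteq K\subseteq T(\mu).
\end{equation}
\end{lemma}

\begin{proof}
A deleted column never returns, so the $a+b+1$ points of $\mu$ have distinct labels. Let $(x,y)$ and $(x',y')$ be labels with $y<y'$ and $x'\le r_y$. Column $x'$ has been inserted by the time $\mu$ reaches row $y$, and it survives until row $y'$. It is therefore in the list when the label $(x,y)$ is assigned, so $x\preceq x'$. By Lemma~\ref{lem.coherence}, $T(\mu)$ is a clique.

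Given $K$, we show that~\eqref{eq.interval} dictates $\mu$ row by row. Suppose that the path has just reached row $y$, with list $c_0\prec\cdots\prec c_m$, and that
\begin{equation}\label{eq.invariant}
\text{no column deleted so far contains a point of $K$ in row $y$ or above.}
\end{equation}
This holds for $y=0$. By~\eqref{eq.invariant}, every point of $K$ in row $y$ has the form $(c_i,y)$.

If $y<a$, the path may take any number $d\in\{0,\dots,m\}$ of $E$ steps before going north. Its labels in row $y$ are then $(c_0,y),\dots,(c_d,y)$. The row contains a valley exactly when $d>0$, and that valley has label $(c_d,y)$. So~\eqref{eq.interval} holds in row $y$ for exactly one $d$: the largest $i$ with $(c_i,y)\in K$, or $0$ if there is none. The newly deleted columns are the $c_i$ with $i<d$. A point of $K$ above row $y$ in such a column would be incoherent with $(c_d,y)\in K$. Hence~\eqref{eq.invariant} holds for $y+1$.

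If $y=a$, the path must take $m$ final $E$ steps. Then every $(c_i,a)$ is a label and the row has no valley, so~\eqref{eq.interval} holds in this row as well.
\end{proof}

\begin{corollary}\label{cor.dual}
\leavevmode
\begin{enumerate}
\item[(i)] The map $\mu\mapsto T(\mu)$ is a bijection from $\nu$-Dyck paths to maximal cliques.
\item[(ii)] Suppose that for every $\nu$-Dyck path $\mu$ and every valley $p$ of $\mu$ we are given a $\nu$-Dyck path $\mu^p\ne\mu$ with
\begin{equation}\label{eq.neighbor}
T(\mu)\setminus\{\ell_\mu(p)\}\subseteq T(\mu^p).
\end{equation}
Then the edges of the dual graph are exactly the pairs $\{T(\mu),T(\mu^p)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The cliques $T(\mu)$ have equal size and every clique lies in one of them, so they are the maximal cliques. They are distinct by the uniqueness in Lemma~\ref{lem.partition}, applied to $K=T(\mu)$. This proves (i), and shows that the pairs in (ii) are edges.

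Conversely, let $T(\mu)$ and $T(\pi)$ be adjacent, with intersection $K$. By uniqueness again, $K$ cannot contain both $V(\mu)$ and $V(\pi)$. We may thus assume that $K=T(\mu)\setminus\{\ell_\mu(p)\}$ for a valley $p$ of $\mu$. Then $T(\mu^p)$ also contains $K$. A codimension-one face of a triangulation lies in at most two maximal simplices, so $\pi=\mu^p$.
\end{proof}

\volumethm*
\begin{proof}
The unimodular triangulation of Proposition~\ref{prop.triangulation} has $\Cat(\nu)$ maximal simplices, by Corollary~\ref{cor.dual}(i).
\end{proof}

\section{The length-framed triangulation}\label{sec.length}

\subsection{The \texorpdfstring{$\nu$}{nu}-Tamari lattice}
Let $p$ be a valley of a $\nu$-Dyck path $\mu$, and let $q$ be the first later point of $\mu$ with $\horiz(q)=\horiz(p)$. An $N$ step never lowers $\horiz$, an $E$ step lowers it by one, and its final value is $0$. Since $\mu$ leaves $p$ by an $N$ step, $q$ exists, and $\horiz$ exceeds $\horiz(p)$ at all points strictly between $p$ and $q$.

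Write $\mu=AEDB$, where $D$ is the subpath from $p$ to $q$. The \emph{rotation} of $\mu$ at $p$ is the path $\mu^p=ADEB$. It differs from $\mu$ and lies weakly above it, so it is a $\nu$-Dyck path. The \emph{$\nu$-Tamari lattice} $\Tam(\nu)$ of Pr\'eville-Ratelle and Viennot~\cite{PV17} is the poset on $\nu$-Dyck paths with cover relations $\mu\lessdot\mu^p$.

\begin{remark}
The definition presumes that no rotation is a composite of several others. For completeness, here is the reason. Let $k_i$ be the column of the $i$-th $N$ step of $\mu$, and put $k_{a+1}=b$. Rotation at $p=(k_i,i-1)$ subtracts one from $k_i,\dots,k_j$, where $j\ge i$ is least with $r_j-k_{j+1}\le\horiz(p)$. In any sequence of rotations from $\mu$ to $\mu^p$, the corresponding intervals of indices partition $[i,j]$. The rotation whose interval starts at $i$ takes place at the same point $p$, and no $k_m$ has increased in the meantime. Its interval therefore reaches $j$, so it is the only rotation in the sequence.
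\end{remark}

\subsection{The triangulation}

\lengththm*
\begin{proof}
By Proposition~\ref{prop.triangulation} and Corollary~\ref{cor.dual}, it suffices to check~\eqref{eq.neighbor} for $\mu=AEDB$ and $\mu^p=ADEB$.

Let $S$ be the stack of $\mu$ at $p$. The stack at the end of $A$ is then $cS$ for some column $c$. At every interior point of $D$ the stack is longer than $S$, and at $q$ it has the same length as $S$. So $D$ deletes only columns that it has itself inserted, one of those columns is in front at each interior point, and the stack at $q$ is $S$ again.

In $\mu^p$ the subpath $D$ starts in the same row, with $cS$ in place of $S$. It makes the same insertions and deletions, gives its interior points the same labels, and ends with $cS$. The next $E$ step deletes $c$ and arrives at $q$ with stack $S$. Thus the labels of $\mu$ on $A$ and $B$, endpoints included, and in the interior of $D$ are all labels of $\mu^p$. This accounts for every point of $\mu$ except $p$.
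\end{proof}

\begin{example}
In Example~\ref{ex.lists} we have $p=(2,2)$, $q=(4,3)$ and $D=NEE$, so $\mu^p=N^2ENE^4$. The label $(1,2)$ is replaced by $(2,3)$, and the other eight labels remain.
\end{example}

\section{The planar-framed triangulation}\label{sec.planar}

\subsection{Principal order ideals in Young's lattice}
Young's lattice orders Young diagrams by inclusion, and its covers add one box. The boxes of the rectangle $[0,b]\times[0,a]$ lying northwest of a path $\mu$ form a Young diagram $\lambda(\mu)$. This identifies the $\nu$-Dyck paths with the elements of the ideal $I(\nu)=\{\lambda\mid\lambda\subseteq\lambda(\nu)\}$. A box of $\lambda(\mu)$ is removable exactly when its southeast corner is a valley of $\mu$, and removing it replaces $EN$ by $NE$ at that valley.

\subsection{The triangulation}

\planarthm*
\begin{proof}
At a point $(x,y)$ of $\mu$ the queue is $x,x+1,\dots,r_y$, so every point is its own label. For a valley $p$, now let $\mu^p$ be the path obtained by replacing $EN$ by $NE$ at $p$. It passes through every lattice point of $\mu$ except $p$, so~\eqref{eq.neighbor} holds. Apply Proposition~\ref{prop.triangulation} and Corollary~\ref{cor.dual}.
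\end{proof}

\section{The \texorpdfstring{$h^*$}{h*}-vector of the \texorpdfstring{$\nu$}{nu}-caracol flow polytope}\label{sec.hstar}

The maximal cliques have $a+b+1$ elements, so $\calF_{\car(\nu)}$ has dimension $a+b$. The lattice points of its $n$-th dilate are the integral flows of size $n$. If $e_n$ denotes their number, the \emph{$h^*$-polynomial} is $(1-z)^{a+b+1}\sum_{n\ge0}e_nz^n$. The \emph{$\nu$-Narayana polynomial} is $\sum_\mu z^{\val(\mu)}$, where $\mu$ ranges over the $\nu$-Dyck paths and $\val(\mu)$ is the number of valleys of $\mu$.

\hstarthm*
\begin{proof}
Use either framing. By Lemma~\ref{lem.cost}, an integral flow of size $n$ amounts to a clique $K$ with positive integer weights summing to $n$. Grouping the cliques by Lemma~\ref{lem.partition} gives
\[
\sum_{n\ge0}e_nz^n
=\sum_\mu\ \sum_{V(\mu)\subseteq K\subseteq T(\mu)}\Bigl(\frac{z}{1-z}\Bigr)^{|K|}
=\sum_\mu\frac{z^{\val(\mu)}}{(1-z)^{a+b+1}}.\qedhere
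\]
\end{proof}

\end{document}
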